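\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemme}[defi]{Lemma}
\newtheorem{rema}[defi]{Remark}
\newtheorem{conv}[defi]{Convention}
\newtheorem{nota}[defi]{Notation}
\newenvironment{dem}{\noindent{\it Proof $-$ }}{\hfill$\Box$\vskip 4mm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\NN}{\mathcal{N}_L}
\newcommand{\Eis}{\mathcal{E}is}
\newcommand{\Log}{\mathcal{L}og}
\newcommand{\Pol}{\mathcal{P}ol}
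\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\hfill Claude. Autonomous unpublished manuscript
\begin{center}
\vspace{0.6cm}
{\LARGE\bf Residues of Hilbert-Blumenthal Eisenstein classes}\\[0.25cm]
{\LARGE\bf by counting lattice points}\\[0.9cm]

{\Large\bf R\'esum\'e}\\[0.25cm]
\begin{tabular}{p{14.5cm}}
D'apr\`es Blotti\`ere, le r\'esidu en une pointe d'une classe d'Eisenstein de
Hilbert-Blumenthal est une valeur sp\'eciale de fonction $L$. Nous en donnons une
preuve courte, sans les courants de Levin ni ceux de Nori. Une forme angulaire \`a
support dans un c\^one ram\`ene le calcul au d\'enombrement des points d'un r\'eseau
dans ce c\^one. La preuve vaut en tout poids et pour toute section de $N$-torsion
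non nulle.
\end{tabular}\\[0.6cm]

{\Large\bf Abstract}\\[0.25cm]
\begin{tabular}{p{14.5cm}}
By a theorem of Blotti\`ere, the residue at a cusp of a Hilbert-Blumenthal Eisenstein
class is a special value of an $L$-function. We give a short proof (Theorem \ref{main})
which uses neither Levin's nor Nori's currents. An angular form supported in a cone
(Lemma \ref{angular}) reduces the problem to counting the lattice points of that cone.
The proof applies in every weight and to every non-zero $N$-torsion section.
\end{tabular}
\end{center}

\section{Introduction}

Pulling back the polylogarithm of an abelian scheme along a torsion section gives the
Eisenstein classes (cf. \cite{w} and \cite[Parts 4 and 5]{b1}). For the
Hilbert-Blumenthal family of a totally real field of degree $g$, Blotti\`ere proved that
their residues at the cusp $\infty$ are special values of an $L$-function of the field
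\cite[Th\'eor\`eme 5.2]{b2}. This yields the Klingen-Siegel Theorem and shows that some
of the classes are non-zero.

In this article we prove that theorem by counting. The homology of a fibre is
$\{(u,v)\}=\R^g\times\R^g$. A cross-section of the cusp has as universal cover the space
of rays of the open cone where $v$ is totally positive. So any bump form on this cover
gives an angular form supported in the cone, and the sum of its translates represents the
polylogarithm (cf. Proposition \ref{eis}). When we integrate over the cross-section, the
bump form contributes its total mass for each lattice point inside the cone, and nothing
for the others. Modulo the stabiliser of the cusp, the number of points with a given $v$
is proportional to the norm of $v$. The residue is therefore a value of a partial zeta
function at a negative integer, and Hurwitz's formula turns it into the $L$-value.

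The earlier proofs that we know all start from an explicit Green current. Blotti\`ere uses
Levin's currents \cite{l}, their smoothness and their comparison with the polylogarithm
\cite{b1}, their expression in coordinates, and the Burgos-Wildeshaus Theorem \cite{bw}.
Kings \cite{k} passes by functoriality to the polylogarithm of a family of
$g$-dimensional real tori, and then integrates Nori's explicit representative
(cf. \cite{n}, \cite{bkl}). Such currents are also used by Graf \cite{g} for constant
terms, and by de Mello Bezerra \cite{m} for a comparison with Shintani's cocycle. The proof
below needs no current, no polarisation, no second polylogarithm and no cone
decomposition. Besides the definitions and standard topology, it uses only Dirichlet's
unit theorem and Poisson summation.

Three ideas are borrowed. Regularised lattice sums of an angular form were used by Bismut
and Cheeger, and by Bergeron, Charollois and Garc\'ia, to construct Eisenstein classes
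(cf. \cite{bcg}); their form is attached to a metric. The remark that one need not know the
Hodge structure at the cusp beforehand is due to Wildeshaus (cf. \cite{k}). Hurwitz's
formula for totally real fields is classical (cf. \cite[Formula (10)]{si}), and the proof
we include adapts the one of Knopp and Robins for $\Q$ \cite{kr}. Our contribution is the
choice of the angular form and the count to which it leads.

The theorem is stated in \cite{b2} for $\lambda\geq 3$ and $b\notin\fa$, in the notation
below. We obtain it for all $\lambda\geq 0$ and all non-zero $N$-torsion sections. Our
rational constant contains $g$ where the one printed in \cite{b2} contains $g^2$. The
difference is a Jacobian omitted there (cf. Remark \ref{constant}).

\medskip
The text is arranged as follows.
\begin{itemize}
\item Part 2: We describe the family, the cusp and the torsion sections in real
coordinates.
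\item Part 3: We write the residue morphism as an integral over a compact manifold.
\item Part 4: We construct the angular form and deduce from it a representative of the
Eisenstein classes near the cusp.
\item Part 5: We count lattice points and obtain Theorem \ref{main}, followed by its
consequences for rationality and non-vanishing.
\end{itemize}

\noindent{\bf Notations:}

\medskip
\begin{tabular}{lp{11.8cm}}
$L$ & a totally real field of degree $g$, embedded in $\R^g$ by its real places,\\
$\mathcal{O}_L$, $\fd_L$, $d_L$ & its ring of integers, different and discriminant,\\
$\fa$ & a non-zero integral ideal, of norm $\NN(\fa)$ and dual
        $\fa^\vee=\fd_L^{-1}\fa^{-1}$,\\
$N$ & an integer $\geq 3$,\\
$U$, $U^+$ & the group of units $\equiv 1 \bmod N$ and its totally positive subgroup,\\
$\h$ & the upper half-plane,\\
$MHM$, $SHM$ & mixed $\Q$-Hodge modules \cite{sa} and polarisable mixed $\Q$-Hodge
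        structures,\\
$\For$ & the forgetful functor to complexes of sheaves, local systems being placed in
        degree $0$.
\end{tabular}

\medskip
Operations in $\C^g$ are performed coordinate by coordinate. We write $\Tr$ and $\Nm$ for
the sum and the product of the coordinates, and $v\gg0$ if all coordinates of $v$ are
positive. Since $N\geq3$, we have $-1\notin U$ and $\Nm\varepsilon=1$ for
$\varepsilon\in U$.

\begin{conv} $-$ At the topological level, $\Q(g)$ is identified with $\Q$ by dividing by
$(2\pi i)^g$.
\end{conv}

\section{Geometric data}

\subsection{The family of abelian varieties}

Let $\Gamma(\fa,N)$ be the group of matrices
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in SL_2(L)$
with $\alpha,\delta\in1+N\mathcal{O}_L$, $\gamma\in N\fd_L\fa^2$ and
$\beta\in\fn:=N\fd_L^{-1}\fa^{-2}$. It acts on $\h^g\times\C^g$ by
$$(\tau,z)\mapsto\left(\frac{\alpha\tau+\beta}{\gamma\tau+\delta},
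\frac{z}{\gamma\tau+\delta}\right).$$
The tori $\C^g/(\fa^\vee+\fa\tau)$ descend to the abelian scheme $A$ over
$S^0=\Gamma(\fa,N)\backslash\h^g$ studied in \cite{b2}. Put
$$V:=\R^g\times\R^g,\qquad \Pi:=\fa^\vee\oplus\fa\subset V.$$
An element of $V$ is always written $w=(u,v)$. The substitution $z=u+v\tau$ orients $V$
and identifies the pullback of $A$ to $\h^g$ with $\h^g\times V/\Pi$. The first rational
homology $\hh$ of the fibres of $A$ has stalk $\Pi_\Q$.

\subsection{The cusp $\infty$}

The stabiliser $\Gamma_\infty$ of $\infty$ consists of the matrices
$\left(\begin{smallmatrix}\varepsilon&n\\0&\varepsilon^{-1}\end{smallmatrix}\right)$ with
$\varepsilon\in U$ and $n\in\fn$. They act by
\begin{equation}\label{action}
\tau\mapsto\varepsilon^2\tau+\varepsilon n,\qquad z\mapsto\varepsilon z,\qquad
(u,v)\mapsto(\varepsilon u-nv,\ \varepsilon^{-1}v).
\end{equation}
Let $\Gamma^+$ be the subgroup where $\varepsilon\in U^+$. Write $\tau=\xi+iy$ and set
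$$D:=\{\tau\in\h^g\mid\Nm y=1\},\qquad B:=\Gamma_\infty\backslash D,\qquad
B^+:=\Gamma^+\backslash D.$$
By the unit theorem, $B$ is a compact connected manifold of dimension $2g-1$, and
$B^+\to B$ is a covering of degree $[U:U^+]$. In the Baily-Borel compactification of
$S^0$, the sets $\Gamma_\infty\backslash\{\Nm y>r\}\simeq B\times(r,\infty)$, for $r$
large, form a basis of punctured neighbourhoods of $\infty$. Rescaling $y$ deforms the
natural map $B\to S^0$ into their cross-sections.

We orient $D$, $B$ and $B^+$ by
$d\xi_1\wedge dy_2\wedge d\xi_2\wedge\dots\wedge dy_g\wedge d\xi_g$. This is $(-1)^g$ times
the orientation of $D$ as the boundary of $\{\Nm y\leq1\}$.

\subsection{Torsion sections}

Fix $(b',b)\in N^{-1}\Pi\setminus\Pi$. The coset $(b',b)+\Pi$ is stable under
$\Gamma(\fa,N)$, so $z=b'+b\tau$ defines a nowhere zero $N$-torsion section $x_{b',b}$ of
$A$. The coordinate $w$ is constant along it.

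\section{The residue morphism at $\infty$}

Let $j$ and $i_\infty$ be the inclusions of $S^0$ and of $\infty$ in the compactification,
and let $l\geq0$. Restriction to $\infty$ defines the residue morphism
$$\Res^l_\infty\colon\Ext^{2g-1}_{MHM(S^0)}\big(\Q(0),(\Sym^l\hh)(g)\big)\to
\Hom_{SHM}\big(\Q(0),H^{2g-1}i_\infty^*j_*(\Sym^l\hh)(g)\big).$$
The functor $\For$ commutes with $i_\infty^*$ and $j_*$ \cite{sa}, and a morphism from
$\Q(0)$ is determined by the image of $1$. So the target is a subspace of
$H^{2g-1}(B,\Sym^l\hh)$, and $\Res^l_\infty(c)$ is the pullback of $\For(c)$ to $B$.

By Poincar\'e duality, the dual of $H^{2g-1}(B,\Sym^l\hh)$ is the space of
$\Gamma_\infty$-invariant homogeneous polynomials of degree $l$ on $\Pi_\Q$. Such a
polynomial is invariant under $u\mapsto u-nv$ for all $n\in\fn$, hence for all $n\in\R^g$,
so it depends only on $v$. By the unit theorem, the only monomials in $v$ invariant under
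$U$ are the powers of $\Nm v$. Thus the cohomology group vanishes unless $l=\lambda g$ with
$\lambda$ an integer, and it is then a line. As in the computation of \cite[Part 5]{b2}, we
identify this line with $\Q$ by means of the linear form
$$\pr\colon\Sym^{\lambda g}\Pi_\Q\to\Q,\qquad \pr(w^{\lambda g})=(\Nm v)^\lambda .$$
With this identification,
\begin{equation}\label{res}
\Res^{\lambda g}_\infty(c)=\int_B\pr\For(c)=\frac1{[U:U^+]}\int_{B^+}\pr\For(c)\ \in\Q .
\end{equation}

\section{The Eisenstein classes at the topological level}

\subsection{Definitions}

We recall the definitions (cf. \cite[Parts 3--5]{b1}) and fix their normalisations. Let
$R:=\prod_{m\geq0}\Sym^mV_\C$. The complex local system underlying the logarithm $\Log$ is
the sheaf of horizontal sections of the pullback of $\prod_m\Sym^m\hh_\C$ to $A$, for the
connection
$$\nabla=d+dw .$$
Here the $V$-valued form $dw$ acts by multiplication in $R$, so the horizontal sections are
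locally $e^{-w}f$ with $f\in R$. Along a torsion section $dw$ vanishes, which gives the
canonical splitting of $\Log$ as $\prod_m\Sym^m\hh$. Our spaces have the homotopy type of
finite complexes, so cohomology commutes with the inverse limit defining $R$.

The polylogarithm $\Pol\in\Ext^{2g-1}_{MHM(A\setminus0)}(\hh,\Log(g))$ is the class whose
residue along the zero section is the inclusion $\hh\subset\prod_m\Sym^m\hh$.
Topologically, this residue is the integral, in a horizontal frame, over a small sphere
around the origin of a fibre. The Eisenstein class
$$\Eis^l_{x_{b',b}}\in\Ext^{2g-1}_{MHM(S^0)}\big(\Q(0),(\Sym^l\hh)(g)\big)$$
is obtained from the component of degree $l+1$ of $x_{b',b}^*\Pol$ by the contraction
$$\Hom(V,\Sym^{l+1}V)\to\Sym^lV,\qquad F\mapsto\sum_{p=1}^{2g}\frac{\partial F(e_p)}{\partial e_p},$$
where $(e_p)$ is a basis of $V$. By Euler's identity, the contraction of $a\mapsto aQ$ is
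$(l+2g)Q$.

Let $T:=\Gamma^+\backslash(D\times V/\Pi)$ be the pullback of $A$ to $B^+$. The next lemma
is the standard uniqueness property of the polylogarithm (cf. \cite{w}, \cite{bkl}).

\begin{lemme} $-$ \label{unique}
A class in $H^{2g-1}(T\setminus0,\hh^\vee\otimes\Log_\C)$ is determined by its residue
along the zero section.
\end{lemme}

\begin{dem}
By the Gysin sequence, a class without residue comes from
$H^{2g-1}(T,\hh^\vee\otimes\Log_\C)$. The cohomology of $\Log_\C$ on a fibre is that of the
Koszul complex of the elements $e^\gamma-1$ of $R$, where $\gamma$ runs over a basis of
$\Pi$. They form a regular sequence, so this cohomology vanishes in degrees $<2g$. By the
Leray spectral sequence, the group above is zero.
\end{dem}

\subsection{An angular form supported in a cone}

Let $C:=\{(u,v)\in V\mid v\gg0\}$.

\begin{lemme} $-$ \label{angular}
There is a smooth closed $(2g-1)$-form $\psi$ on $D\times(V\setminus0)$, invariant under
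$\Gamma^+$ and under the dilations $w\mapsto tw$ $(t>0)$, with the following properties.
\begin{itemize}
\item[a)] Its integral over a sphere around the origin of $\{\tau\}\times V$ is $1$.
\item[b)] Its support lies in $D\times C$. On the support, $\Nm v/|w|^g$ lies between two
positive constants, locally uniformly in $\tau$.
\item[c)] For $w\in C$, its restriction $\psi_w$ to $D\times\{w\}$ has compact support and
$\int_D\psi_w=(-1)^g$.
\end{itemize}
\end{lemme}

\begin{dem}
Choose any smooth compactly supported $(2g-1)$-form $\omega$ on $D$ with integral $(-1)^g$.
Each ray of the open cone $\h^g\subset\C^g$ meets $D$ exactly once. Pull $\omega$ back by
the radial projection $\h^g\to D$ and extend it by zero. The result $\tilde\omega$ is a
smooth, closed, dilation invariant form on $\C^g\setminus0$. Given the orientation of $D$,
its integral over the unit sphere is $1$. Set
$$\Phi(\tau,w):=\frac{u+v\tau}{\sqrt y}=\frac{u+v\xi}{\sqrt y}+i\,v\sqrt y,
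\qquad\psi:=\Phi^*\tilde\omega .$$
By (\ref{action}), $\Phi$ is invariant under $\Gamma^+$.

For fixed $\tau$, the map $\Phi$ is an orientation preserving linear isomorphism
$V\to\C^g$ which takes $C$ onto $\h^g$, and $\Nm(\operatorname{Im}\Phi)=\Nm v$. This gives
a), and also b) because $\omega$ has compact support.

For c), we may assume $\Nm v=1$ by dilation. Then $\Phi(\cdot,w)$ maps $D$ to $D$. It sends
$\log y$ to $\log v+\frac12\log y$, and for fixed $y$ it is an increasing affine map in
each $\xi_p$. So it is an orientation preserving diffeomorphism of $D$, and $\psi_w$ is the
pullback of $\omega$.
\end{dem}

\subsection{Summation over the lattice}

The following lemma is the usual analytic continuation of a series of Epstein type.

\begin{lemme} $-$ \label{cont}
Let $h$ be a smooth function on $D\times(V\setminus0)$, positively homogeneous of degree
$\delta\in\Z$ in $w$, and vanishing outside the support of $\psi$. Put
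$h_s:=h\cdot(\Nm v)^{-s}$ and $s_0:=2+\delta/g$. For $\operatorname{Re}s>s_0$, the series
$$Z_s(\tau,w):=\sum_{\gamma\in\Pi}h_s(\tau,w+\gamma)$$
converges absolutely in $\mathcal{C}^\infty(D\times(V\setminus\Pi))$. It continues
holomorphically to $s\neq s_0$. At $s_0$ it has at most a simple pole, whose residue
depends only on $\tau$. For $s\neq s_0$, the function $Z_s-h_s$ extends smoothly across
$w=0$.
\end{lemme}

\begin{dem}
All estimates are locally uniform in $(\tau,s)$. Let $\chi$ be a smooth function on $\R$,
equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$, and put
$f_s:=\chi(\Nm v)\,h_s$. By Lemma \ref{angular} b), $f_s$ is smooth on $D\times V$ and
$h_s-f_s$ has bounded support in $w$. The sum of the translates of $h_s-f_s$ is therefore
locally finite and entire in $s$, and near $w=0$ it differs from $h_s$ by a smooth
function. It remains to treat $f_s$.

By homogeneity, a derivative of $f_s$ of order $q$ in $w$, and of any order in $\tau$, is
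$O((1+|w|)^{\delta-g\operatorname{Re}s-q})$. So for $\operatorname{Re}s>s_0$ the sum of the
translates of $f_s$ converges in $\mathcal{C}^\infty(D\times V)$. If $V/\Pi$ is given
volume $1$, its Fourier coefficients are the values $\widehat{f_s}(\tau,\mu)$ on the dual
lattice. For $\mu\neq0$ and every $q$, we have
$$\widehat{f_s}(\tau,\mu)=(-4\pi^2|\mu|^2)^{-q}\;\widehat{\Delta^qf_s}(\tau,\mu),$$
where $\Delta$ is the Laplacian of $V$. For $\operatorname{Re}s>s_0-2q/g$, the right-hand
side is holomorphic in $s$ and is $O(|\mu|^{-2q})$, as are its derivatives in $\tau$. Since
$q$ is arbitrary, the terms with $\mu\neq0$ add up to an entire function with values in
$\mathcal{C}^\infty(D\times V)$. Finally, integration along the rays, with $t=\Nm v$, gives
$$\widehat{f_s}(\tau,0)=c(\tau)\int_0^\infty\chi(t)\,t^{s_0-s}\,\frac{dt}t$$
with $c$ smooth. The integral is $1/(s-s_0)$ plus an entire function.
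\end{dem}

\subsection{A representative of the Eisenstein classes}

\begin{prop} $-$ \label{eis}
For every $l\geq0$, the pullback of $\For(\Eis^l_{x_{b',b}})$ to $B^+$ is represented by
the value at $s=0$ of the analytic continuation of
$$\frac{(-1)^l\,(l+2g)}{l!}\sum_{w\in((b',b)+\Pi)\cap C}(\Nm v)^{-s}\;\psi_w\otimes w^l .$$
\end{prop}

\begin{dem}
Let $t_\gamma$ denote translation by $\gamma$ in $V$. Consider the $R$-valued form
$$G_s:=\sum_{\gamma\in\Pi}t_\gamma^*\big(e^{-w}\,(\Nm v)^{-s}\,\psi\big),$$
each component in $\Sym^mV_\C$ being summed and continued separately. Since $\psi$ is
dilation invariant, a coefficient of $w^m\psi$ which multiplies $q$ differentials of
coordinates of $w$ is homogeneous of degree $\delta=m-q$. Here $q\leq2g-1$, so $s_0>0$ in
Lemma \ref{cont}. Hence $G:=G_0$ is defined. It is invariant under $\Pi$ and equivariant
under $\Gamma^+$ by analytic continuation, so it is a smooth $\Log_\C$-valued form on
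$T\setminus0$. Moreover $G-e^{-w}\psi$ is smooth near $w=0$.

As $e^{-w}$ is horizontal and $\psi$ is closed,
$$\nabla G_s=-s\sum_{\gamma\in\Pi}t_\gamma^*
\big(e^{-w}\,(\Nm v)^{-s}\;d\log\Nm v\wedge\psi\big).$$
The form $d\log\Nm v\wedge\psi$ is also dilation invariant, so Lemma \ref{cont} applies to
this sum, now with $q\leq2g$. A pole at $s=0$ requires $m-q=-2g$, that is, $m=0$ and
$q=2g$. Therefore $\nabla G=c(\tau)\,\vol$, where $c$ is a scalar function and $\vol$ is
the constant $2g$-form on $V$ with $\int_{V/\Pi}\vol=1$. Apply Stokes' formula to the
component $m=0$ of $G$, on a fibre with a shrinking ball around $0$ removed. By Lemma
\ref{angular} a), we get $c=-1$.

For $a\in V$, put $P(a):=a\,G+\iota_a\vol$, where $\iota_a$ is the interior product. Since
$\nabla\iota_a\vol=dw\wedge\iota_a\vol=a\,\vol$, the form $P$ on $T\setminus0$, with values
in $\hh^\vee\otimes\Log_\C$, is closed. Near $w=0$, the form $e^wP(a)-a\psi$ is smooth, so
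the residue of $P$ is $a\mapsto a$. By Lemma \ref{unique}, $P$ represents the pullback of
$\For(\Pol)$.

Since $w$ is constant along $x_{b',b}$, we have $x_{b',b}^*P(a)=a\,x_{b',b}^*G$. The
contraction gives $l+2g$ times the component of degree $l$ of $x_{b',b}^*G$, which is the
stated form.
\end{dem}

\section{Determination of the residue at $\infty$ of the Eisenstein classes}

Let $\lambda\geq0$ be an integer and put $k:=\lambda+2$.

\begin{nota} $-$ For $\operatorname{Re}s>1$, we set
$$\zeta(b,s):=\sum_{v\in(b+\fa)/U^+,\ v\gg0}(\Nm v)^{-s},\qquad
\LL(\fa,N,b,k):=\sum_{\mu\in(\fa^\vee\setminus0)/U}\frac{e^{2\pi i\Tr(\mu b)}}{(\Nm\mu)^k}.$$
\end{nota}

\noindent$\bullet$ {\bf Step 1: The residue is a zeta value.}

\medskip
Let $X:=((b',b)+\Pi)\cap C$. By (\ref{action}), $\Gamma^+$ acts freely on $X$. For
$\operatorname{Re}s>k$ we may unfold, and Lemma \ref{angular} c) gives
$$\int_{B^+}\sum_{w\in X}(\Nm v)^{\lambda-s}\,\psi_w
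=\sum_{w\in\Gamma^+\backslash X}(\Nm v)^{\lambda-s}\int_D\psi_w
=(-1)^g\sum_{w\in\Gamma^+\backslash X}(\Nm v)^{\lambda-s}.$$
To list the orbits, choose first a totally positive $v\in b+\fa$ modulo $U^+$, and then
$u\in b'+\fa^\vee$ modulo $v\fn$. Since $v\fn=(Nv\fa^{-1})\,\fa^\vee$ and the ideal
$Nv\fa^{-1}$ is integral, the number of choices of $u$ is $N^g\Nm v/\NN(\fa)$. Thus
$$\sum_{w\in\Gamma^+\backslash X}(\Nm v)^{\lambda-s}
=\frac{N^g}{\NN(\fa)}\;\zeta(b,s+1-k).$$
As $B^+$ is compact, integration commutes with the continuation of Lemma \ref{cont}. In
particular $\zeta(b,\cdot)$ continues holomorphically to $\C\setminus\{1\}$. At $s=0$,
formula (\ref{res}) and Proposition \ref{eis} give
\begin{equation}\label{zeta}
\Res^{\lambda g}_\infty(\Eis^{\lambda g}_{x_{b',b}})
=\frac{(-1)^{(\lambda+1)g}\,(\lambda+2)\,g\,N^g}{(\lambda g)!\;\NN(\fa)}\cdot
\frac{\zeta(b,1-k)}{[U:U^+]} .
\end{equation}

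\medskip
\noindent$\bullet$ {\bf Step 2: Hurwitz's formula.}

\medskip
It remains to insert the classical identity
\begin{equation}\label{hurwitz}
\frac{\zeta(b,1-k)}{[U:U^+]}
=\frac{((k-1)!)^g}{\NN(\fa)\,\sqrt{d_L}\;(2\pi i)^{kg}}\;\LL(\fa,N,b,k),
\end{equation}
which we prove for completeness. Put $c_0:=(k!)^g/(\NN(\fa)\sqrt{d_L})$. For $y\gg0$, Poisson
summation gives Lipschitz's formula
$$\theta(y):=\sum_{v\in b+\fa,\ v\gg0}(\Nm v)^k\,e^{-\Tr(vy)}
=c_0\sum_{\mu\in\fa^\vee}\frac{e^{2\pi i\Tr(\mu b)}}{\Nm(y+2\pi i\mu)^{k+1}} .$$
It applies because the summand on the left, extended by zero, is continuous and decays
exponentially, and the series on the right converges absolutely. Separate the term $\mu=0$
by writing $\theta=c_0(\Nm y)^{-k-1}+\theta^*$.

We compute in two ways the integral of $\theta^*$ over $Y:=(\R^{>0})^g/U^+$, for the
Lebesgue measure $dy$. For real $m\neq0$,
$$\int_0^\infty\frac{dt}{(t+2\pi im)^{k+1}}=\frac1{k\,(2\pi im)^k},$$
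and the integral of the absolute value is a constant times $|m|^{-k}$. Unfold the sum over
$\mu$ under $U^+$. Since $k\geq2$, we find that $\theta^*$ is integrable on $Y$ and that
$$\int_Y\theta^*\,dy=\frac{c_0\,[U:U^+]}{k^g\,(2\pi i)^{kg}}\;\LL(\fa,N,b,k).$$

On the other hand, for $\operatorname{Re}s>k$, unfolding the sum over $v$ shows that
$\int_Y\theta\,(\Nm y)^s\,dy=\Gamma(s+1)^g\,\zeta(b,s+1-k)$. Let $Y_0$ and $Y_1$ be the parts
of $Y$ where $\Nm y\leq1$ and $\Nm y\geq1$. The volume $\kappa$ of $Y_0$ is finite by the
unit theorem, and by homogeneity the image of $dy$ under $\Nm$ is $\kappa\,dt$. Hence
$$\Gamma(s+1)^g\,\zeta(b,s+1-k)
=\int_{Y_1}\theta\,(\Nm y)^s\,dy+\int_{Y_0}\theta^*\,(\Nm y)^s\,dy+\frac{c_0\kappa}{s-k}.$$
The first integral is entire in $s$. The second is holomorphic for $\operatorname{Re}s>0$
and continuous for $\operatorname{Re}s\geq0$. We may therefore let $s$ decrease to $0$.
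Since $\kappa/k=\int_{Y_1}(\Nm y)^{-k-1}dy$, the limit reads
$\zeta(b,1-k)=\int_Y\theta^*\,dy$. This proves (\ref{hurwitz}).

\medskip
Formulas (\ref{zeta}) and (\ref{hurwitz}) together prove Blotti\`ere's theorem in the
following form.

\begin{thm} $-$ \label{main}
For every integer $\lambda\geq0$ and all $b'\in N^{-1}\fa^\vee$, $b\in N^{-1}\fa$ with
$(b',b)\notin\fa^\vee\oplus\fa$,
$$\Res^{\lambda g}_\infty(\Eis^{\lambda g}_{x_{b',b}})
=\frac{(-1)^{(\lambda+1)g}\,((\lambda+1)!)^g\,(\lambda+2)\,g\,N^g}
{(\lambda g)!\;\NN(\fa)^2}\cdot
\frac{\LL(\fa,N,b,\lambda+2)}{\sqrt{d_L}\;(2\pi i)^{(\lambda+2)g}} .$$
\end{thm}

\begin{rema} $-$ \label{constant}
{\rm The formula printed in \cite[Th\'eor\`eme 5.2]{b2} is $g$ times this one. In
\cite[Part 5, \'Etape 3]{b2}, an integral $K_{a'}$ is evaluated by the substitution
$u_1=uy_2\cdots y_g$, $u_p=u/y_p$ $(p\geq2)$. In logarithmic coordinates its Jacobian has
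absolute value $g$, and this factor is left out. For instance, for $g=2$ and $a'=1$,
$$K_{a'}=\int_0^\infty\Big(y+\frac1y\Big)^{-2k}\frac{dy}y=\frac{\Gamma(k)^2}{2\,\Gamma(2k)},$$
which is half the value used there. Once the factor is restored, the two formulas agree.
The correction affects neither rationality nor non-vanishing. The overall sign depends on
conventions, in particular on the orientation of $D$, which we have chosen so as to obtain
the sign of \cite{b2}.

For $L=\Q$, $\fa=\Z$ and $0\leq b<1$, formula (\ref{zeta}) gives the Bernoulli value
$(-1)^\lambda NB_{\lambda+2}(b)/\lambda!$.}
\end{rema}

Residues are rational by (\ref{res}), and we can always choose $b'\notin\fa^\vee$. As in
\cite{b2}, the Klingen-Siegel Theorem follows.

\begin{coro} $-$
For every integer $k\geq2$ and every $b\in N^{-1}\fa$, the numbers $\zeta(b,1-k)$ and
$\sqrt{d_L}\,(2\pi i)^{-kg}\,\LL(\fa,N,b,k)$ are rational.
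\end{coro}

\begin{coro} $-$
The class $\Eis^{\lambda g}_{x_{b',b}}$ is non-zero whenever
$\LL(\fa,N,b,\lambda+2)\neq0$. If $\lambda$ is even, this condition holds for $b\in\fa$,
and also for at least one $b\in N^{-1}\fa\setminus\fa$.
\end{coro}

\begin{dem}
The first assertion follows from Theorem \ref{main}. For even $k$, the terms of
$\LL(\fa,N,0,k)$ are positive. By orthogonality of characters, the sum of $\LL(\fa,N,b,k)$
over the non-zero classes $b\in N^{-1}\fa/\fa$ equals $(N^{g(1-k)}-1)\,\LL(\fa,N,0,k)$,
which is not zero.
\end{dem}

\end{document}
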